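# The threshold of diffusive growth in a microscopic model for solidification

Claude

*Autonomous unpublished manuscript*

PACS. 64.60.-i – General studies of phase transitions.
PACS. 05.70.Ln – Nonequilibrium and irreversible thermodynamics.

**Abstract.** We consider the one-dimensional solidification model of Conti, Marini Bettolo Marconi and Crisanti, with bulk nucleation suppressed. Its growth regimes have so far been known from simulations only. We prove, for arbitrary fixed rates, that growth with exponent 1/2 has positive probability if and only if the undercooling Δ is smaller than one. We obtain the exact amplitude and temperature profile, which are those of the Neumann solution of the Stefan problem. This law holds with probability one at small undercooling. For every Δ < 1 its probability tends to one when the melt is prepared with a thick boundary layer. For Δ ≥ 1 the front is almost surely superdiffusive.

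---

A crystal growing into its undercooled melt has to dispose of the latent heat it produces. If the melt can absorb all of it, the front may travel at constant speed; otherwise it must wait for the heat to diffuse away. Continuum theories [1] place the boundary between the two cases at unit undercooling.

At the molecular level less is known. Conti, Marini Bettolo Marconi and Crisanti [2] coupled Potts spins to colliding Creutz demons. They measured a displacement growing as the square root of time at $\Delta=0.8$ and linearly at $\Delta=1.2$, and left open the macroscopic description of their model. The evidence for a later energy conserving Potts model [3] is also numerical. Theorems exist for aggregation models, where particles are absorbed irreversibly [4–8], and for models leading to the ordinary Stefan problem, with no undercooled phase [9]. These do not cover a front which melts as well as freezes, in detailed balance, while invading a metastable phase.

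In this letter we treat such a front rigorously. We take the chain of ref. [2] in continuous time and with surface cost $J=\infty$, so that no new interface is nucleated. The sites $i\le X$ are solid and the others liquid. Each site carries $p$ demons with energies $\epsilon_i^\alpha\ge0$ and total energy $E_i$. With $q\ge3$ Potts states and latent heat $\lambda$, three moves occur:

i) each pair of demons on adjacent sites collides at rate $\kappa/p$ and splits its energy uniformly at random [10];

ii) at rate $a$ the site $X+1$ freezes and gives $\lambda$ to one of its demons, chosen at random;

iii) at rate $a(q-1)$ a random demon of site $X$ is chosen, and if it can pay $\lambda$ it does so and the site melts.

Let $T_m=1/\beta_m=\lambda/\ln(q-1)$. The dynamics is reversible for the measure $m$ under which $X$ has the counting measure and the energies are independent exponentials of mean $T_m$. For a melt at temperature $0<T_0<T_m$ we set

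$$\theta=\lambda/p,\qquad \sigma=\theta/T_m,\qquad \Delta=(T_m-T_0)/\theta,\qquad D=\kappa/2 .$$

For $\Delta<1$ the Neumann solution has its front at $\bar y(t)=2\gamma\sqrt t$ and reduced temperature $\bar u=V\,\mathbf 1_{x>\bar y}$, where

$$\sqrt\pi\,\gamma e^{\gamma^2}\operatorname{erfc}\gamma=\Delta,\qquad V(x,t)=\Delta\Big[\frac{\operatorname{erfc}(x/2\sqrt t)}{\operatorname{erfc}\gamma}-1\Big].\tag{1}$$

The initial energies are independent exponentials. In the *step state* of ref. [2], labelled $n=0$, we have $X=0$ and the means are $T_m$ in the solid and $T_0$ in the liquid. In the state with a *layer of thickness* $n\ge1$, we have $X=\lfloor2\gamma n\rfloor$ and the means are $T_m+\theta\bar u(i,n^2)$. We say that the *Neumann law* holds if, as the time $s\to\infty$,

$$\frac{X(s)}{\sqrt{4Ds}}\to\gamma,\qquad \frac1{p\sqrt{Ds}}\sum_iG\Big(\frac i{\sqrt{Ds}}\Big)E_i(s)\to\int G(x)\,[T_m+\theta\bar u(x,1)]\,dx\tag{2}$$

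for all continuous $G$ of compact support.

**Theorem.** *Fix any $p\ge1$, $q\ge3$ and $\lambda,\kappa,a>0$.*

*I) If $\Delta\ge1$, then from the step state $s^{-1/2}\max_{s'\le s}X(s')\to+\infty$ almost surely.*

*II) If $\Delta<1$, then from the step state $\limsup X(s)/\sqrt{4Ds}\ge\gamma$ almost surely, and the Neumann law holds with positive probability.*

*III) If $\Delta<1$, then from a layer of thickness $n$ the Neumann law holds with probability at least $1-Cn^{-1/2}$.*

*IV) There is $\Delta_0(p,q)>0$ such that for $\Delta<\Delta_0$ the Neumann law holds almost surely from the step state.*

We first derive the macroscopic equations, then analyse their solutions, and finally sum over length scales. The letters $C,c$ denote positive constants.

Let us rescale by $x=i/N$ and $t=(n^2+Ds)/N^2$. We write the temperature as $T=T_m+\theta u=T_mS$, the front as $y(t)$ and the enthalpy as $f=u+\mathbf 1_{x>y}$. The free energy density is $\varphi(u)=S-1-\ln S$, infinite for $S\le0$.

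By a *solution* on $[\tau,t_*]$ with endpoint $y_*$ we mean a bounded measurable $y$ and an $f$, weakly continuous in time, with the following properties. The data at time $\tau$ are the Neumann data if $\tau>0$ and the step data if $\tau=0$. The integrals $\iint e^{-|x|}f^2$ and $\iint(S_x/S)^2$ are finite. Finally

$$f_t=u_{xx},\qquad u(y(t),t)=0\ \text{ for a.e. }t,\tag{3}$$

$$\int[\varphi(u(x,t))-\varphi(u(x,\tau))]\,dx+\int_\tau^t\!\!\int(S_x/S)^2\,dx\,dt'\le0 .\tag{4}$$

Inequality (4) is required for almost every $t$, and at $t_*$ with the front placed at $y_*$, whenever $f(\cdot,t)$ is bounded. No continuity of $y$ is assumed.

**Proposition 1.** *Let $n=n_N\le N/2$, and let $\Omega_N$ be events of probability larger than $N^{-1/2}$ for infinitely many $N$. Suppose that on $\Omega_N$ a time $s_N$ with $t\le1$ is given, up to which $|X|\le RN$. Then one can select trajectories in $\Omega_N$ whose rescaled fronts and energy profiles on $[0,s_N]$ converge along a subsequence to a solution, with $y_*=\lim X(s_N)/N$.*

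Call an estimate *typical* if it fails with probability $O(N^{-3/4})$. We need only countably many, since all test functions and parameters can be taken from countable dense families. A diagonal argument then selects trajectories in $\Omega_N$ satisfying each estimate for large $N$.

The estimates are derived on a finite chain, uniformly in its length. They pass to the infinite chain because, in finite time, $X$ moves finitely often and bonds without collisions cut the line into finite pieces. Typically $X$ moves at most $\sqrt N$ times in each unit of time, so we may round $s_N$ to an integer.

We begin with a standard $H^{-1}$ estimate. Define heights by $H_i-H_{i-1}=E_i+\lambda\mathbf 1_{i>X}$, with $H_0=0$ initially. They are nondecreasing in $i$, and $H_i$ changes only through collisions across the bond $(i,i+1)$. A collision of energies $\epsilon,\epsilon'$ changes it by an amount with mean $(\epsilon'-\epsilon)/2$ and mean square $(\epsilon^2+\epsilon'^2-\epsilon\epsilon')/3$. The generator $\mathcal L$ therefore satisfies

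$$\mathcal LH_i=D(E_{i+1}-E_i),\qquad \mathcal LH_i^2\le\kappa H_i(E_{i+1}-E_i)+\tfrac\kappa3(E_i^2+E_{i+1}^2).\tag{5}$$

Put $\omega_i=e^{-|i|/N}$, $Y=\sum\omega_iH_i^2$ and $Q=\sum\omega_iE_i^2$. Summing by parts gives $\mathcal LY\le-\kappa Q/4+CY/N^2$, up to boundary terms which vanish as the chain grows. Hence $\mathbb E\int Q\,ds\le CN^3$.

Monotonicity of $H$ gives $\omega_iH_{i\pm1}^2\le CY/N$, so the martingale part of $Y$ has quadratic variation rate at most $CYQ/N$. Stopped when $Y$ exceeds a large multiple of $N^3$, this martingale has variance $O(N^5)$. By the inequalities of Doob and Gronwall, typically

$$\sup_sY\le CN^3,\qquad\int Q\,ds\le CN^3 .\tag{6}$$

For smooth $G$ of compact support, the martingale part of $N^{-2}\sum G(i/N)H_i$ has variance $O(1/N)$. The heights $H/\lambda N$ are thus monotone, locally bounded and weakly equicontinuous in time. Along a subsequence they converge in $L^1_{\rm loc}$, uniformly in time, and we write the slope of the limit as $f+1/\sigma$.

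At this stage the front converges only to a family of probability measures $\nu_t(dy)$. By (5), $f_t=u_{xx}$ with $u=f-\int\mathbf 1_{x>y}\,\nu_t(dy)$.

The second tool is a pathwise form of the second law, obtained by time reversal as in the fluctuation theorems [11]. Let $\Pi_e$ denote the average over the outcome of the collision of a pair $e$. Let $w_e$ be bounded functions of time, of $X$ and of the energies within distance $CN$ of the origin. They vanish for pairs beyond that distance and satisfy $\Pi_ew_e=0$.

Let $\beta_i=\beta(i/N)$, with $\beta>0$ smooth and equal to $\beta_m$ near $-\infty$ and to $1/T_0$ near $+\infty$. Let $\beta_i^0$ be the initial inverse temperatures, and put

$$\mathcal S(s)=\sum_i\Big[(\beta_i^0-\beta_i)E_i(0)+p\ln\frac{\beta_i}{\beta_i^0}\Big]-\sum_i(\beta_i-\beta_m)[E_i(s)-E_i(0)].$$

After a summation by parts the last sum involves only $X$ and the heights with $|i|\le CN$. We claim that typically, for all integers $s\le N^2/D$ with $|X(s)|\le RN$,

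$$\mathcal S(s)+\frac\kappa p\int_0^s\sum_e\Big[\frac{2w_e}N-\frac{w_e^2+\Pi_ew_e^2}{2N^2}\Big]ds'\le CN^{7/8}.\tag{7}$$

To prove it, let $\varrho_0$ be the initial density with respect to $m$. Let $\varrho$ be the density of the measure with exponential energies of parameters $\beta_i$ and counting measure on $|X|\le RN$. Then $e^{\mathcal S}=\varrho(\text{final state})/\varrho_0(\text{initial state})$.

Let $\mathcal M$ be the mean-one Girsanov weight which multiplies the rate of each collision by $\exp[(w_e^{\rm after}-w_e^{\rm before})/N]$, with the time dependence of $w_e$ reversed. Let $\mathcal M^*$ be its value on the reversed path. Reversibility gives $\mathbb E\,e^{\mathcal S}\mathcal M^*\le\int\varrho\,dm\le2RN+1$. By Markov's inequality, typically $\mathcal S+\ln\mathcal M^*\le N^{7/8}$ at all integer times. Moreover

$$\ln\mathcal M^*=\sum_{\rm collisions}\frac{w_e^{\rm before}-w_e^{\rm after}}N-\frac\kappa p\int_0^s\sum_e\big(e^{-w_e/N}\,\Pi_ee^{w_e/N}-1\big)ds' .$$

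The first sum equals $(\kappa/p)\int\sum_e(w_e/N)\,ds'$ plus a martingale of variance $O(N)$. Expanding the second to order $N^{-2}$, with total remainder $O(1)$, gives (7).

For fixed $\beta$, (6) gives $|\mathcal S|\le CN$. Applying (7) to $\pm w_e$ we obtain

$$\Big|N^{-2}\!\int\!\sum_ew_e\,ds\Big|\le C+CN^{-3}\!\int\!\sum_e(w_e^2+\Pi_ew_e^2)\,ds ,\tag{8}$$

with $C$ independent of $w$.

Local equilibrium now follows by the one-block and two-block scheme of ref. [12]. Write $\langle\,\cdot\,\rangle=N^{-3}\int ds\sum_i\zeta(i/N)(\,\cdot\,)$, with a smooth cutoff $\zeta\ge0$. Use (8) with $w_e=\zeta(\Phi-\Pi_e\Phi)$, where $\Phi$ is a bounded continuous function of finitely many energies near $i$. It shows that any limit $\pi$ of the averaged local statistics is invariant under every $\Pi_e$.

Then $\pi$ is exchangeable, and by de Finetti's theorem it is a mixture of product measures. Each of these is again invariant, since a collision does not affect the tail field. The Laplace transform of its marginal therefore obeys $\ell(k)=\int_0^1\ell(rk)^2dr$. This gives $(k\ell)'=\ell^2$, so the marginal is exponential, possibly of mean zero.

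Next let $g_i$ be the average of $g(\epsilon)=\min(\epsilon,K)$ over the demons of site $i$. Let $g_i^-$ be its average over the $l$ sites ending at $i$, and $g_i^+$ its average over the following $\eta N$ sites. We have $g_{i+1}-g_i^+=\sum_{j>i}c_{j-i}(g_j-g_{j+1})$, with fewer than $\eta N$ coefficients, all in $[0,1]$.

Collisions on these bonds do not change $g_i^-$. Hence (8) applies with

$$w_e=\frac1{\eta N}\sum_i\zeta\,g_i^-c_{j-i}\,[g(\epsilon)-g(\epsilon')]$$

on the bond $(j,j+1)$, and gives $\langle g^-g^+\rangle=\langle g_i^-g_{i+1}\rangle+O(\eta)$. By Jensen's inequality $\langle(g^+)^2\rangle\le\langle(g^-)^2\rangle+O(\eta)+o(1)$. Under $\pi$ the averages of $(g_i^-)^2$ and $g_i^-g_{i+1}$ differ by $O(1/l)$. Altogether

$$\limsup_N\,\langle(g^--g^+)^2\rangle\le C(\eta+1/l).$$

The truncation $K$ is removed by (6). Any bounded, almost everywhere continuous local function may thus be replaced by its Gibbs average at the temperature

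$$T^y=T_m+\theta(f-\mathbf 1_{x>y}),\qquad y=X/N .$$

This holds in space-time averages against bounded weights varying slowly with $i$, which may also depend on $X$.

We now take $w_e=b(x,t,X/N)[g(\epsilon)-g(\epsilon')]$ in (7), with $b$ smooth and of compact support. We divide by $pN$ and let $N$, then $K$, tend to infinity. The result is

$$\lim\frac{\mathcal S}{pN}+4\int dt'\!\int\nu_{t'}(dy)\!\int\big[b_xT^y-b^2(T^y)^2\big]dx\le0 .\tag{9}$$

The supremum of the second term over $b$ is therefore finite. By Riesz's theorem $T^y_x/T^y$ is square integrable, and the supremum equals its squared norm.

In particular $T^y$ is continuous in $x$ for almost every $(t,y)$. At a given time this cannot happen for two values of $y$. So $\nu_t$ is a point mass at some $y(t)$, and the fronts converge in measure.

With $P_t$ the heat semigroup and $p_t$ its kernel, the equation for $f$ now reads

$$f=P_{t-\tau}f(\tau)-h_x,\qquad h(x,t)=\int_\tau^tp_{t-t'}(x-y(t'))\,dt' .\tag{10}$$

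The profile thus has Gaussian tails, and the first term of (9) equals

$$\int\big[(\beta_m-\beta)T+\ln(\beta/\beta_m)-\varphi(u(\tau))\big]dx .$$

Optimizing over $\beta$ gives (4).

It remains to find the temperature at the front. Take now $g(\epsilon)=\mathbf 1_{\epsilon\ge\lambda}$, so that $\mathcal LX=a[1-(q-1)g_X]$. Both $X$ and its martingale part are $o(N^2)$. Hence $\int G(t)[1-(q-1)g_X]\,dt\to0$ for smooth $G$.

Telescope the difference between $g_X$ and its average over the $\eta N$ sites ending at $X$. Use (8) with the resulting $w_e$ multiplied by $G(t)/\sqrt\eta$. It shows that $g_X$ can be replaced by this average with error $O(\sqrt\eta)$. Therefore

$$\int G(t)\Big[1-\frac{q-1}\eta\int_{y-\eta}^ye^{-\lambda/T}dx\Big]dt=O(\sqrt\eta).$$

Letting $\eta\to0$ gives $T(y(t),t)=T_m$, and Proposition 1 is proved.

We pass to the macroscopic problem. Since the front may jump, we need two chain rules that use no regularity of $y$. Let $j_\eta$ be a smooth even mollifier supported in $[-\eta,\eta]$, and let $f^\eta=j_\eta*f$. Put $\Gamma_\eta(t)=\int_{|x-y|<6\eta}(S_x/S)^2dx$. Then $\int\Gamma_\eta\,dt\to0$ by dominated convergence. Since $S(y)=1$, the Cauchy–Schwarz inequality applied to $\ln S$ gives

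$$\min\Big(1,\sup_{|x-y|<6\eta}u^2\Big)\le C\eta\,\Gamma_\eta .\tag{11}$$

First, let $B$ be smooth and convex, zero on $[0,1]$, with $B''$ of compact support. We have

$$(\partial_t-\partial_x^2)B(f^\eta)=-B''(f^\eta)(f^\eta_x)^2-B'(f^\eta)\,j_\eta'(x-y).$$

Test against $\psi\ge0$ and integrate the last term by parts. The right side then contributes at most $\frac14\int\psi B''j_\eta^2+\int\psi_xB'j_\eta$. By (11) the first integral is $O(\Gamma_\eta)$ and the second tends to zero boundedly.

Hence $B(f)$ is a subsolution of the heat equation. By approximation so are $(f-1)_+$ and the negative part $f_-$.

For $\Delta<1$ it follows that $0\le f\le1$. For $\Delta\ge1$ we have $f(0)\le0$, and it follows that $f\ge P_tf(0)$. By (10) this means $h_x\le0$, which is impossible because $h$ is positive and vanishes at $-\infty$. *For $\Delta\ge1$ there is no solution with $t_*>0$.*

Second, let $0\le f\le1$ and let $B$ be smooth with support in $[b_0,2/3]$, where $b_0>0$. Then

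$$(\partial_t-\partial_x^2)B(f)=-B''(f)\,u_x^2 .\tag{12}$$

To see this, choose a smooth $\chi$ equal to 1 on $[0,2/3]$ and to 0 on $[5/6,1]$. Set $\Psi=B(f_1)\chi(f_2)$, with $f_1=f^\eta(x)$ and $f_2=f^\eta(x+2\eta)$, and let $u_1,u_2$ be the same mollifications of $u$. Then

$$\frac d{dt}\int\psi\Psi=\int\psi_t\Psi-\sum_{k=1,2}\int\Big(\psi\frac{\partial\Psi}{\partial f_k}\Big)_x\,\partial_xu_k .$$

For $|x-y|>3\eta$ we have $\partial_xf_k=\partial_xu_k$. Since $u_x\in L^2$, this region gives (12) in the limit.

For $|x-y|\le3\eta$ the last integrand vanishes whenever $\eta\Gamma_\eta$ is below a fixed constant, because then (11) forces $f_1<b_0$ or $f_2>5/6$. Otherwise it is $O(\eta^{-2})$ and contributes $O(1/\eta)=O(\Gamma_\eta)$. This proves (12).

For $\Delta<1$ we also use the Baiocchi–Duvaut transform [13],

$$W(x,t)=\int_{-\infty}^x(x-x')f(x',t)\,dx' .$$

It is nonnegative and nondecreasing in $x$. Let bars denote the Neumann solution. By (10), $z=W-\bar W$ vanishes at time $\tau$ and solves

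$$z_t-z_{xx}=\mathbf 1_{x>\bar y}-\mathbf 1_{x>y}.\tag{13}$$

Where $z<0$ we have $\bar W>0$, so $x>\bar y$ and the source is nonnegative. Testing with $z_-$ gives $z\ge0$, and hence

$$\int_\tau^t(y-\bar y)\,dt'=\int z\,dx\ge0 .\tag{14}$$

**Proposition 2.** *Let $\Delta_1<\min(1,1/\sigma)$. There is $\delta=\delta(\sigma,\Delta_1)>0$ with the following property. If $\Delta\le\Delta_1$, any solution with $|y-\bar y|\le\delta\sqrt t$ throughout, endpoint included, is the Neumann solution, and $y_*=\bar y(t_*)$.*

The proof uses relative entropy [14], together with (12) to control superheating of the solid. We write $\int_{\rm s}$ and $\int_{\rm l}$ for integrals over $x<y$ and $x>y$, and put $v=u-V$. Define

$$\mathcal E=\int_{\rm s}u^2+\int_{\rm l}v^2,\qquad \mathcal D=\int_{\rm s}u_x^2+\int_{\rm l}v_x^2,$$

$$\rho=\operatorname*{ess\,sup}_t\frac{|y-\bar y|}{\sqrt t}\le\delta,\qquad M=\operatorname*{ess\,sup}_t\,t^{-1/2}\Big[\mathcal E(t)+\int_\tau^t\mathcal D\,dt'\Big].$$

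We shall show that $M\le C(\rho^2+\delta M)$ and $\rho^2\le C\delta M$.

Let $r=|x-\bar y(t)|$. Subtract the formulae (10) for $f$ and $\bar f$, and use $|p_t''(x)|\le Ct^{-3/2}e^{-x^2/8t}$ and $\bar y(t)-\bar y(t')\le2\gamma\sqrt{t-t'}$. For $r\ge2\rho\sqrt t$ this bounds $|f-\bar f|$ by $C\rho\sqrt t\int_0^ts^{-3/2}e^{-r^2/64s}ds$. Together with $|f-\bar f|\le1$, we get for all $r$

$$|f-\bar f|\le C\min(1,\rho\sqrt t/r)\,e^{-r^2/128t}.\tag{15}$$

Let $U=1+\sigma V$ and $A=\varphi'(V)=\sigma(1-1/U)$, on the whole line. The Neumann solution satisfies (4) with equality. Subtracting, and testing the equation for $f-\bar f$ with $A$, we get

$$\int[\varphi(u)-\varphi(\bar u)-A(f-\bar f)]\,dx+\int_\tau^t\!\!\int\Big[\frac{S_x^2}{S^2}-\frac{\bar S_x^2}{\bar S^2}+A_t(f-\bar f)-A_x(u-\bar u)_x\Big]\le0 .$$

When $\tau=0$ the boundary term at $t\to0$ is $O(\sqrt t)$ by (15), so it vanishes.

We integrate by parts in each phase, using $u(y)=0$ and $U_t=U_{xx}$. The first integral becomes

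$$\int_{\rm s}[\varphi(u)-Au]+\int_{\rm l}[\varphi(u)-\varphi(V)-Av]+\int_y^{\bar y}c_1\,dx ,$$

and the inner integral of the second becomes

$$\int_{\rm s}\Big[\frac{S_x^2}{S^2}+(A_t+A_{xx})u\Big]+\int_{\rm l}\Big[\Big(\frac{S_x}S-\frac{SU_x}{U^2}\Big)^2-\Big(\frac SU-1\Big)^2\frac{U_x^2}{U^2}\Big]+\int_y^{\bar y}c_2\,dx .$$

Here

$$c_1=\varphi(V)-A(1+V),\qquad c_2=\frac{U_x^2}{U^2}-\frac{2U_x^2}{U^3}+\frac{\sigma U_{xx}}{U^2}.$$

Both vanish at $\bar y$, where $U=1$, $U_x=-\sigma\bar y'$ and $U_{xx}=\sigma\bar y'^2$. Their integrals are thus $O(\rho^2\sqrt t)$ and $O(\rho^2/\sqrt t)$ respectively.

Furthermore $|A|\le Cr/\sqrt t$ and $|A_t+A_{xx}|\le C/t$. Since $S$ is bounded above, $\varphi''\ge c$, and the liquid bracket in the second expression is at least $cv_x^2-Cv^2/t$.

To handle the negative term, split the liquid at $r=r_0\sqrt t$, with $r_0\ge\delta$. Use (15) outside, and $|v(y)|\le C\rho$ with Cauchy–Schwarz inside. This gives

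$$\int_{\rm l}v^2\le C\rho^2\sqrt t/r_0+Cr_0^2\,t\,\mathcal D .$$

For a small fixed $r_0$ the last term is absorbed, and we arrive at

$$\mathcal E+\int_\tau^t\mathcal D\le C\rho^2\sqrt t+\frac C{\sqrt t}\int_{\rm s}r\,u\,dx+C\int_\tau^t\frac{dt'}{t'}\int_{\rm s}u\,dx .\tag{16}$$

With (15) this already shows that $M<\infty$.

The last two terms of (16) are linear in the superheating $u\ge0$ of the solid, and we must bound them by $\delta M\sqrt t$. Fix a large $\Lambda\ge2$, then take $\delta$ small, and put $y^+=\bar y+\Lambda\delta\sqrt t$. By (15), $f<1/3$ for $x<\bar y-\Lambda\delta\sqrt t$, and $f>2/3$ near $y^+$.

Suppose that $f\ge1/3$ at a solid point, or that $f\le2/3$ at a liquid point to the left of $y^+$. Then $u$, or respectively $v$, changes by a fixed amount within distance $C\delta\sqrt t$ of the front. Hence $\mathcal D\ge c/(\delta\sqrt t)$. Since also $V_x^2\le C/t$, it follows that

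$$\int_{x<y^+,\ 1/3\le f\le2/3}u_x^2\le C\mathcal D,\qquad\int_{\rm s}u\,\mathbf 1_{u>1/3}\le C\delta^2t\,\mathcal D .\tag{17}$$

In (12) choose $B\ge0$ convex on $[0,1/3]$, with $|B''|\le C$ on $[1/3,2/3]$, and such that $B(f)\to f$ on $[0,1/3]$ as $b_0\to0$. As test function take $\psi=t^{-1/4}Z(\xi)$ for $\xi=(y^+-x)/\sqrt t>0$, and zero otherwise, where

$$Z=\xi+(2k+4)(1-e^{-k\xi}),\qquad k=2\gamma+1 .$$

The kink at $y^+$ is harmless, since $B(f)$ vanishes near it. For $\xi>0$,

$$\psi_t+\psi_{xx}=t^{-5/4}\Big[Z''+\tfrac12(2\gamma+\Lambda\delta-\xi)Z'-\tfrac14Z\Big]\le-t^{-5/4}.$$

Wherever $-B''(f)>0$ and $\xi>0$ we have $\psi\le C\delta t^{-1/4}$. The initial term vanishes, by (15) when $\tau=0$. Thus (12) and (17) give

$$t^{-1/4}\!\int_{\xi>0}\!\xi B(f)\,dx+\int_\tau^t t'^{-5/4}\!\int_{\xi>0}\!B(f)\,dx\,dt'\le C\delta\int_\tau^tt'^{-1/4}\mathcal D\,dt'\le C\delta Mt^{1/4}.$$

Letting $b_0\to0$ controls the part of the solid where $u\le1/3$. On the rest we use the second bound in (17), together with $(y^+-x)u\le C\delta\sqrt t\,u^2$. The outcome is

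$$\int_{\rm s}(y^+-x)\,u\,dx\le C\delta Mt,\qquad\int_\tau^t\frac{dt'}{t'}\int_{\rm s}u\,dx\le C\delta M\sqrt t .\tag{18}$$

Since $r\le y^+-x$ in the solid, (16) now yields $M\le C(\rho^2+\delta M)$.

For the second inequality, (18) shows that $W(y(t'),t')\le\mu:=C\delta Mt$ for almost all $t'\le t$. Where $z>\mu$ we have $W>\mu$, hence $x>y$, and the source in (13) is nonpositive. Testing with $(z-\mu)_+$ gives $z\le\mu$.

If $y>\bar y$, then $\bar f\ge1-\Delta$ in the liquid gives

$$\tfrac12(1-\Delta)(y-\bar y)^2\le\bar W(y)\le W(y)\le\mu .$$

If $y<\bar y$, then on $(y,\bar y)$ we have $f=1+u\ge3/4-2V^2-2v^2$. Therefore

$$\mu\ge z(\bar y)=W(\bar y)\ge\tfrac14(\bar y-y)^2-2\delta Mt .$$

In both cases $\rho^2\le C\delta M$. For small $\delta$ the two inequalities force $M=\rho=0$, so $f=\bar f$.

Finally, (4) at $t_*$ now reduces to $\int[\varphi(\bar f-\mathbf 1_{x>y_*})-\varphi(\bar u)]\,dx\le0$. Between $\bar y$ and $y_*$ the integrand is $\varphi(-1)$ or $\varphi(1+V)-\varphi(V)$, and it is positive for small $\delta$. Hence $y_*=\bar y(t_*)$, and Proposition 2 is proved.

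We can now return to the lattice. For I, fix $R\ge1$ and let $\Omega_N$ be the event that $X<RN$ up to $t=1$. Stop the process at $t=1$ or when $X$ reaches $-N$. A limiting solution must have $t_*=0$, hence $y_*=-1$. Then (4) reads $\varphi(-1)\le0$, which is false.

By Proposition 1, $\mathbb P(\Omega_N)\le N^{-1/2}$ for large $N$. The Borel–Cantelli lemma along $N=2^j$ proves I.

The almost sure bound in II is obtained in the same way. Suppose that, with positive probability, $X(s)\le\gamma'\sqrt{4Ds}$ for all large $s$, with $0<\gamma'<\gamma$. We would get a solution with $y\le2\gamma'\sqrt t$. By (14) it has $t_*=0$, and the same contradiction follows.

For III, take $\Delta_1=\Delta$ and call *tube* the region

$$|X-2\gamma\sqrt{n^2+Ds}|\le\delta\sqrt{n^2+Ds}.$$

Fix $\delta'\in(0,\delta]$ and a test function $G$. Let $\Omega_N$ be the event that there is a time with $t\in[1/4,1]$, not later than the first exit from the tube, at which one of two things happens. Either the rescaled front differs from $\bar y$ by at least $\delta'\sqrt t$, or the profile tested against $G(x/\sqrt t)$ differs from its Neumann value by at least $\delta'$.

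The two propositions give $\mathbb P(\Omega_N)\le N^{-1/2}$ for large $N$, uniformly in $n\le N/2$. Summing over $N=2n,4n,\dots$ with $\delta'=\delta$, the front ever leaves the tube with probability at most $Cn^{-1/2}$. If it does not, the Borel–Cantelli lemma for smaller $\delta'$ and countably many $G$ gives (2).

To complete II we use Kakutani's theorem [15]. It implies that two products of exponential laws are mutually absolutely continuous if $\sum(\beta_i/\beta_i'-1)^2<\infty$. This applies to a layer of thickness $n$ and the step state translated to the same front position. The Neumann law has positive probability under the former for large $n$, and therefore also under the latter.

For IV, take $\Delta\le\Delta_1=\frac12\min(1,1/\sigma)$. Consider a solution with $\tau=0$ and a pair $(t,y)$ at which (4) holds, and let $u_0=-\Delta\mathbf 1_{x>0}$. Convexity of $\varphi$ and $|u|\le1$ give

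$$\|u-u_0\|_2^2\le C\Delta\Big|\int_0^\infty(u-u_0)\,dx\Big|\le C\Delta(\sqrt t+|y|),$$

where the last step uses (10) and $0\le h\le\sqrt t$.

Test (3) with a cutoff equal to 1 on $[-L,L]$, where $L=\Delta^{-1/3}(\sqrt t+|y|)$. This gives

$$|y|\le C\sqrt L\,\|u-u_0\|_2+Ct/L\le C\Delta^{1/3}(\sqrt t+|y|).$$

Since $\gamma\to0$ with $\Delta$, for small $\Delta$ every solution satisfies the hypothesis of Proposition 2 and has $|y_*|<1$.

Now let $\Omega_N$ be the event that $|X|$ reaches $N$ before $t=1$, or that one of the above deviations occurs for some $t\in[1/4,1]$. Stop at the first occurrence. Again $\mathbb P(\Omega_N)\le N^{-1/2}$ for large $N$, and the Borel–Cantelli lemma concludes the proof of the theorem.

In summary, $\Delta=1$ is the exact threshold for the possibility of diffusive growth in the model of ref. [2] without bulk nucleation. The amplitude $2\gamma\sqrt D$ depends only on $\Delta$ and $\kappa$, and not on the attachment rate. At the simulated value $\Delta=0.8$, eq. (1) gives $\gamma\simeq1.2$. The macroscopic description on the diffusive scale is the two-phase Stefan problem (3) supplemented by the second law (4).

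The closest rigorous work concerns aggregation. There the diffusive [4], linear [5] and critical [6] regimes are established, and the Neumann amplitude and its fluctuations are known [7]. Those results are more complete for their models, which differ from the present one in two respects:

i) their front cannot retreat and their solid carries no field, whereas here the solid conducts heat, can be superheated and can melt;

ii) their boundary condition is imposed by absorption, whereas here it emerges from detailed balance, and the stability of the front comes from the second law.

Several questions remain open. We have not proved that the speed is positive for $\Delta>1$, only that the growth is superdiffusive, and we have not determined the exponent at $\Delta=1$. Nor have we shown that $\Delta_0=1$. For $\Delta$ close to 1 one has $\varphi(1-\Delta)<\varphi(-\Delta)$, so a fast front leaving a superheated solid is compatible with the second law, and excluding it appears to require a kinetic argument. Finite $J$ and the two-dimensional dendrites of ref. [2] also lie outside the present analysis.
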